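\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ua}{\mathrm{U}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kdim}{Kdim}

\title{On Noetherianity of enveloping algebras of graded Lie algebras of subquadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove the Sierra--Walton conjecture for graded Lie algebras of subquadratic growth in characteristic zero: the enveloping algebra of such a Lie algebra is Noetherian only if the Lie algebra is finite-dimensional. No simplicity, perfectness or polynomial identity is assumed. The proof rests on a gap theorem. Over an algebraically closed field of characteristic zero, an infinite-dimensional positively graded Lie algebra whose non-zero homogeneous elements have finite-dimensional centralisers either grows at least quadratically or embeds in the positive Witt algebra. The quadratic bound is sharp. We also determine the just infinite positively graded Lie algebras of subquadratic growth whose graded subalgebras are all finitely generated.
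\end{abstract}

\tableofcontents

\section{Introduction}

The enveloping algebra $\Ua(L)$ of a finite-dimensional Lie algebra $L$ is Noetherian. Amayo and Stewart \cite{AS} asked whether there are any other examples. Sierra and Walton \cite{SW} conjectured that there are none, and proved that the enveloping algebra of the positive Witt algebra
\[ W_+=\bigoplus_{n\geq1}\kk e_n,\qquad [e_p,e_q]=(q-p)e_{p+q}, \]
is not Noetherian. This conjecture also motivates the work of Sierra and Timmins \cite{ST} on coherence of enveloping algebras, where graded Lie algebras of slow growth are the main test case.

In characteristic zero the conjecture is known for simple graded Lie algebras \cite{SW,AM}, for perfect $\ZZ^r$-graded Lie algebras \cite{Mat26}, and for various Lie algebras of derivations \cite{Buz,BB,BI}. For positive characteristic, see \cite{SuT}. The graded results, like the theorem on simple Lie algebras in \cite{ST}, depend on Mathieu's classification \cite{Mat92}. They say nothing about \emph{positively} graded Lie algebras, which are never perfect. These are residually nilpotent, and residually nilpotent Lie algebras form one of the three cases to which Mathieu reduces the conjecture in \cite{Mat26}. The published classifications in the positively graded case concern very narrow algebras, for instance those with $\dim L_n=1$ \cite{Fia,SZ} or $\dim L_n+\dim L_{n+1}\leq3$ \cite{Mil}.

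This leads to the following question.

\begin{question}
Can the conjecture be deduced from a bound on growth, with no hypothesis on structure?
\end{question}

Say that a positively graded Lie algebra $L$ has \emph{subquadratic growth} if
\[ \liminf_{n\to\infty}\ \frac{\dim L_1+\dots+\dim L_n}{n^2}=0. \]
For associative algebras this range is very restricted, by Bergman's gap theorem \cite[Theorem 2.5]{KL}. For Lie algebras it is not: every real number between $1$ and $2$ is the Gelfand--Kirillov dimension of a finitely generated Lie algebra \cite{Pet}. Nevertheless the conjecture holds throughout it.

\begin{thm}\label{main}
Let $L=\bigoplus_{\alpha\in\ZZ^r}L_\alpha$ be a graded Lie algebra with finite-dimensional components over a field of characteristic zero. Suppose that $\bigoplus_{j\geq1}L_{j\alpha}$ has subquadratic growth for every $\alpha\neq0$. Then $\Ua(L)$ is Noetherian if and only if $L$ is finite-dimensional.
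\end{thm}

The hypothesis holds for every $\ZZ$-graded Lie algebra with $\sum_{|i|\leq n}\dim L_i=o(n^2)$. It also holds for every $\ZZ^r$-graded Lie algebra with $\dim L_\alpha=o(|\alpha|)$, whatever the value of $r$.

An argument with Krull dimension reduces Theorem~\ref{main} to positively graded Lie algebras with \emph{finite centralisers}, meaning that every non-zero homogeneous element has finite-dimensional centraliser. This is a Lie analogue of being a domain. Our main structural result is that under this condition Bergman's gap reappears, and that only the Witt algebra lies below it.

\begin{thm}\label{gap}
Let $L$ be an infinite-dimensional positively graded Lie algebra over an algebraically closed field of characteristic zero. If $L$ has finite centralisers and subquadratic growth, then $L$ is isomorphic to a graded subalgebra of $W_+$.
\end{thm}

Conversely, graded subalgebras of $W_+$ satisfy both conditions. Theorem~\ref{gap} extends the characterisation of $W_+$ due to Fialowski \cite{Fia} and to Shalev and Zelmanov \cite{SZ}, which we use at the end of the proof. It assumes neither finite generation nor a bound on $\dim L_n$. The growth hypothesis cannot be relaxed to quadratic growth, see Example~\ref{sharp}.

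The idea of the proof is as follows. If some $L_d$ has dimension at least two, then slow growth forces an element $x\in L_d$ to commute with an element $v$ of larger degree. The bracket is then linear over the polynomial ring $\kk[x,v]$, and $L$ is a torsion module over this ring. Since $x$ and $v$ have different degrees, the support of this module is a union of curves which are not lines, so it is far from being closed under addition. We use this twice: first to show that $L$ is finitely generated over $\kk[x]$, and then to contradict the finiteness of centralisers.

The same method gives a result about Lie algebras themselves. A \emph{graded section} of $L$ is a quotient of a graded subalgebra by a graded ideal. An infinite-dimensional graded Lie algebra is \emph{just infinite} if its non-zero graded ideals have finite codimension.

\begin{thm}\label{max}
Let $L$ be an infinite-dimensional positively graded Lie algebra of subquadratic growth over an algebraically closed field of characteristic zero. Suppose that every abelian graded section of $L$ is finite-dimensional.
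\begin{enumerate}
\item[(a)] $L$ has a graded section isomorphic to $W_+$, up to rescaling degrees.
\item[(b)] If $L$ is just infinite, then $L$ is isomorphic to a graded subalgebra of $W_+$.
\end{enumerate}
\end{thm}

The condition on sections says that all graded subalgebras are finitely generated. It is the graded form of the weak Noetherianity of \cite{Mat26}, whose Theorem B treats perfect graded Lie algebras with no assumption on growth.

We do not settle the Sierra--Walton conjecture in general. Our proof needs a grading, and it stops at quadratic growth, where commuting elements need not exist. The first open cases are these.

\begin{question}
Let $L$ be an infinite-dimensional Lie algebra in characteristic zero. Must $\Ua(L)$ be non-Noetherian if
\begin{enumerate}
\item[(a)] $L$ is positively graded and $\dim L_n=O(n)$?
\item[(b)] $L$ is finitely generated of linear growth, but not graded?
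\end{enumerate}
\end{question}

Section~\ref{background} collects the results that we quote. Section~\ref{commuting} rules out commuting pairs. Theorem~\ref{gap} is proved in Section~\ref{finite}, and Theorems~\ref{main} and~\ref{max} in Section~\ref{noetherian}.

\section{Background and notation}\label{background}

The ground field $\kk$ has characteristic zero. It is algebraically closed except in Theorem~\ref{SWthm}, Lemma~\ref{krull} and Subsection~\ref{enveloping}. We write $\NN=\{0,1,2,\dots\}$. A positively graded Lie algebra $L=\bigoplus_{n\geq1}L_n$ always has finite-dimensional components. We put
\[ L_{\leq n}=\bigoplus_{i\leq n}L_i,\qquad L_{\geq n}=\bigoplus_{i\geq n}L_i,\qquad L^{(d)}=\bigoplus_{j\geq1}L_{jd}. \]
Subquadratic growth passes to graded sections and is unaffected by rescaling degrees.

For homogeneous $x\in L$ we regard $L$ as a graded $\kk[x]$-module through $\ad x$, so that $xy$ means $[x,y]$. We write $L[x^{-1}]$ for its localisation. The centraliser of $x$ is finite-dimensional exactly when $x$ acts injectively on some $L_{\geq n}$.

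We quote three results. Since $\Ua(L)$ is isomorphic to its opposite ring, we do not distinguish left from right Noetherianity.

\begin{thm}[\cite{SW}]\label{SWthm}
The algebra $\Ua(W_+)$ is not Noetherian.
\end{thm}

\begin{thm}[\cite{Fia,SZ}]\label{fialowski}
Let $L$ be positively graded with $\dim L_n=1$ for all $n\geq1$ and $[L_1,L_n]=L_{n+1}$ for all $n\geq2$. Then either $L\cong W_+$ as graded Lie algebras, or $L_{\geq3}$ is abelian.
\end{thm}

The second alternative covers the two algebras usually denoted $\mathfrak m_0$ and $\mathfrak m_2$.

\begin{thm}[{\cite[Chapter II]{Jac62}, \cite{Jac55}}]\label{jacobson}\leavevmode
\begin{enumerate}
\item[(a)] A set of nilpotent operators on a non-zero finite-dimensional space which is closed under commutators has a non-zero common kernel.
\item[(b)] A finite-dimensional Lie algebra with an invertible derivation is nilpotent.
\end{enumerate}
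\end{thm}

Every Noetherian ring has a Krull dimension $\Kdim$, which is an ordinal \cite[Chapter 6]{MR}.

\begin{lemma}\label{krull}
Suppose that $\Ua(L)$ is Noetherian.
\begin{enumerate}
\item[(a)] Every subalgebra $H$ of $L$ is finitely generated, $\Ua(H)$ is Noetherian, and $\Kdim\Ua(H)\leq\Kdim\Ua(L)$.
\item[(b)] If $x\neq0$ is central in $L$, then $\Ua(L/\kk x)$ is Noetherian and $\Kdim\Ua(L/\kk x)<\Kdim\Ua(L)$.
\item[(c)] If $\kk'/\kk$ is a finite extension, then $\Ua(L)\otimes\kk'$ is Noetherian of Krull dimension at most $\Kdim\Ua(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\Ua(L)H\cap L=H$ and $\Ua(L)$ is free over $\Ua(H)$. The first fact gives the ascending chain condition on subalgebras. The second embeds the poset of left ideals of $\Ua(H)$ in that of $\Ua(L)$. Part (b) holds because $x$ is a regular element, and (c) because $\Ua(L)\otimes\kk'$ is a finitely generated $\Ua(L)$-module.
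\end{proof}

The next lemma is the analogue of the first step in Bergman's theorem.

\begin{lemma}\label{plateau}
Let $L$ have subquadratic growth and let $x\in L_d$. Let $P_1\subseteq P_2\subseteq\cdots$ be $\kk[x^{\pm1}]$-submodules of $L[x^{-1}]$, where $P_n$ is generated by a graded subspace of $L_{\leq n}$. Then for every $c$ there are arbitrarily large $n$ with $P_n=P_{n+c}$.
\end{lemma}
\begin{proof}
Graded $\kk[x^{\pm1}]$-modules are free, so a proper inclusion of the $P_n$ raises the rank $r(n)$. Choose a homogeneous basis of $P_n$ in $L_{\leq n}$ and apply $x^j$ for $0\leq j\leq n/d$. This gives $\dim L_{\leq2n}\geq r(n)n/d$. If the conclusion failed, then $r(n)\geq n/c-O(1)$, and the growth would be at least quadratic.
\end{proof}

\section{Commuting homogeneous elements}\label{commuting}

In this section $L$ is an infinite-dimensional positively graded Lie algebra with finite centralisers.

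\subsection{Finite generation over a polynomial ring}

\begin{proposition}\label{fg}
Suppose that $L$ is finitely generated and has subquadratic growth. Let $x\in L_d$ and $v\in L_{md}$ be non-zero commuting elements, with $m\geq2$. Then $L$ is a finitely generated $\kk[x]$-module. Moreover, some $L_{\geq n}$ is annihilated by a polynomial
\[ \chi(x,v)=\prod_i(v-\phi_ix^m),\qquad \phi_i\in\kk^\times. \]
\end{proposition}
\begin{proof}
Let $R=\kk[x,v]$ be the polynomial ring, acting on $L$ by the adjoint action. For $\phi\in\kk^\times$ put $R_\phi=R/(v-\phi x^m)$. We let $R$ act diagonally on tensor products, so that the bracket $L\otimes L\to L$ is $R$-linear.

Let $M$ be the $R$-submodule generated by a finite homogeneous generating set of $L$. It is a torsion module, since $R$ has quadratic growth. It has a finite graded filtration whose factors are shifts of modules $R/\mathfrak p$, with $\mathfrak p$ a non-zero graded prime. A prime of height one which occurs is minimal in the support of $M$, hence associated. As $x$ and $v$ have finite-dimensional centralisers, it is neither $(x)$ nor $(v)$. So each factor is a shift of $\kk$ or of some $R_\phi$. Let $c_0$ bound the degrees of the generators of these factors and of the chosen generators of $L$. Put $c=c_0+md$.

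Let $P_n\subseteq L[x^{-1}]$ be generated over $\kk[x^{\pm1}]$ by $L_{\leq n}$. By Lemma~\ref{plateau} we may choose $n$ such that $P:=P_n=P_{n+c}$ and $x,v$ are injective on $L_{\geq n-d+1}$. Since $vP_n\subseteq P_{n+md}$, the module $P$ is stable under $v$. Let $N$ be the $R$-submodule of $L_{\geq n-d+1}$ consisting of the elements whose image lies in $P$. Then $N$ contains $L_i$ for $n-d<i\leq n+c$, and
\[ N=\kk[x]\otimes(L_{n-d+1}\oplus\dots\oplus L_n) \]
is a free $\kk[x]$-module. On each $L_i$ with $n-d<i\leq n$ we have $v=x^m\Phi$ for an invertible linear map $\Phi:L_i\to L_i$. Putting $\Phi$ in triangular form, we obtain a finite filtration of $N$ whose factors are shifts of modules $R_{\phi'}$, generated in degrees at most $n$. In particular $N$ is annihilated by a polynomial $\chi$ of the required form.

We claim that $(M\otimes N)[x^{-1}]$ is generated over $R[x^{-1}]$ by homogeneous elements of $M\otimes N$ of degree at most $n+c$. Localisation is exact, so it is enough to check this for the tensor product of a factor of $M$ and a factor of $N$. The module $\kk\otimes R_{\phi'}$ is cyclic, with generator in degree at most $c_0+n$. The module $R_\phi\otimes R_{\phi'}$ is $\kk[x_1,x_2]$, with $1$ in degree at most $c_0+n$, and with
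\[ x=x_1+x_2,\qquad v=\phi x_1^m+\phi'x_2^m. \]
Its localisation is $\kk[x^{\pm1},u]$, where $u=x_1/x$. Here $v=x^m\theta(u)$ with $\theta(u)=\phi u^m+\phi'(1-u)^m$. The coefficient of $u$ in $\theta$ is $-m\phi'\neq0$, so $1\leq\deg\theta\leq m$. Hence $1,x_1,\dots,x_1^{m-1}$ generate the localisation over $R[x^{-1}]$, and the claim follows.

The bracket sends these generators into $L_{\leq n+c}$, whose image lies in the $R[x^{-1}]$-module $P$. Therefore $[M,N]\subseteq N$. For $i>n+c$, the space $L_i$ is spanned by brackets of generators of $L$ with homogeneous elements of degree greater than $n$. By induction $L_i\subseteq N$. Thus $N=L_{\geq n-d+1}$.
\end{proof}

\subsection{Polynomial relations for the bracket}

\begin{defn}
Fix $x\in L$, and let $I$ be an $x$-stable subalgebra. A polynomial $f=\sum f_{ij}x_1^ix_2^j$ \emph{annihilates the bracket of $I$} if
\[ \sum f_{ij}[x^iy,x^jz]=0\qquad\text{for all }y,z\in I. \]
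\end{defn}

These polynomials form an ideal of $\kk[x_1,x_2]$. By the Leibniz rule, multiplying $f$ by $x_1+x_2$ amounts to applying $x$ to the sum above.

\begin{proposition}\label{norelation}
Suppose that $L$ is finitely generated over $\kk[x]$, where $x\in L_d$. Then no non-zero homogeneous polynomial annihilates the bracket of any $L_{\geq n}$.
\end{proposition}
\begin{proof}
Suppose that $f$ does. Increasing $n$, we may assume that $x:L_i\to L_{i+d}$ is bijective for $i\geq n$. We may cancel factors $x_1+x_2$ from $f$, because $x$ is injective. We may cancel factors $x_1$ and $x_2$ by increasing $n$ again. So we assume that $f$ is coprime to $x_1x_2(x_1+x_2)$. Put $I=L_{\geq n}$, a free $\kk[x]$-module of finite positive rank.

Call an $x$-stable subspace $H\subseteq I$ \emph{good} if it contains $p(x)I$ for some polynomial $p$ with $p(0)\neq0$. Then $I/H$ is finite-dimensional and $x$ acts bijectively on it. We make two observations.

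\emph{(i) A good subspace containing a term $I^j$ of the lower central series equals $I$.} Let $y\in I$ be non-zero and homogeneous. It acts injectively in large degree, and $\dim L_i$ is eventually periodic, so it acts bijectively in large degree. Hence the graded subspace $I^j\supseteq y^{j-1}I$ has finite codimension, and so contains $x^sI$ for some $s$. But $x^sI+p(x)I=I$.

\emph{(ii) If $H$ is good, then $H^\circ=\{y\in I\mid[y,I]\subseteq H\}$ is a good subalgebra.} The Jacobi identity shows that $H^\circ$ is an $x$-stable subalgebra. Let $p(x)I\subseteq H$ with $p(0)\neq0$. The polynomials $f$ and $p(x_1+x_2)$ have finitely many common zeros, none of which has $x_1=0$. So the ideal they generate contains a polynomial $q(x_1)$ with $q(0)\neq0$. It follows that $[q(x)I,I]\subseteq p(x)I\subseteq H$.

The subspace $(x-1)I$ is good and proper. By (i) it does not contain $[I,I]$, so by (ii) there is a proper good subalgebra of $I$. Let $H$ be a maximal one. Let $\mathfrak h$ be the image of $H$ in $\End(I/H)$, and let $X$ be the operator induced by $x$ on $I/H$. As a $\kk[x]$-module,
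\[ \mathfrak h\cong H/(H\cap H^\circ)\subseteq I/H^\circ, \]
so $\ad X$ is invertible on $\mathfrak h$ by (ii). An element of a generalised eigenspace of $\ad X$ in $\mathfrak h$ therefore shifts the generalised eigenvalues of $X$ by a fixed non-zero scalar, and so is nilpotent. The union of these generalised eigenspaces spans $\mathfrak h$ and is closed under commutators. By Theorem~\ref{jacobson}(a), $H$ annihilates a non-zero vector of $I/H$.

The normaliser of $H$ in $I$ is thus a good subalgebra strictly containing $H$, and so $H$ is an ideal of $I$. Now $x$ is an invertible derivation of $I/H$, which is nilpotent by Theorem~\ref{jacobson}(b). This contradicts (i).
\end{proof}

\begin{corollary}\label{nopairs}
Suppose that $L$ has subquadratic growth. If $x\in L_d$ and $v\in L_{md}$ are non-zero and $m\geq2$, then $[x,v]\neq0$.
\end{corollary}
\begin{proof}
Suppose that $[x,v]=0$. Replace $L$ by the subalgebra generated by $x$, $v$ and one non-zero homogeneous element of large degree. This is still infinite-dimensional, so Proposition~\ref{fg} applies. Let $\chi$ annihilate $I=L_{\geq n}$.

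The ring $\kk[x_1,v_1,x_2,v_2]$ acts on $I\otimes I$. The polynomials whose composite with the bracket is zero form an ideal, which contains
\[ \chi(x_1,v_1),\qquad\chi(x_2,v_2),\qquad\chi(x_1+x_2,v_1+v_2). \]
The homogeneous polynomial
\[ f=\prod_{i,j,l}\bigl(\phi_ix_1^m+\phi_jx_2^m-\phi_l(x_1+x_2)^m\bigr) \]
vanishes at their common zeros. It is non-zero, because in each factor the coefficient of $x_1^{m-1}x_2$ is $-m\phi_l$. By the Nullstellensatz a power of $f$ annihilates the bracket of $I$, contrary to Proposition~\ref{norelation}.
\end{proof}

\section{Lie algebras with finite centralisers}\label{finite}

In this section $L$ satisfies the hypotheses of Theorem~\ref{gap}. Since $W_+^{(e)}\cong W_+$ for all $e\geq1$, we may rescale degrees and assume that the degrees occurring in $L$ have greatest common divisor $1$.

\subsection{Veronese subalgebras}

\begin{proposition}\label{veronese}
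We have $\dim L_n\leq1$ for all $n$. There is an integer $m$ such that, for every $n\geq m$, the subalgebra $L^{(n)}$ has a basis of elements $w_p\in L_p$, for $p=n,2n,\dots$, with $[w_p,w_q]=(q-p)w_{p+q}$.
\end{proposition}
\begin{proof}
If $L_a\neq0$, then $\dim L_{i+a}\geq\dim L_i$ for all large $i$. Applying this to finitely many $a$ with greatest common divisor $1$, we find $m$ such that $L_n\neq0$ for all $n\geq m$.

Suppose that $x,x'\in L_d$ are linearly independent. For $j\geq2$, every non-zero linear combination of them is injective on $L_{jd}$, by Corollary~\ref{nopairs}. A pencil of square matrices over $\kk$ has a singular member. (This is the simplest case of Hopf's lemma on non-singular bilinear maps.) Hence $\dim L_{(j+1)d}>\dim L_{jd}$ for all large $j$, which contradicts subquadratic growth. So $\dim L_d\leq1$ for all $d$.

Let $n\geq m$. By Corollary~\ref{nopairs}, Theorem~\ref{fialowski} applies to $L^{(n)}$ after rescaling degrees. As $L$ has no infinite-dimensional abelian graded subalgebra, $L^{(n)}\cong W_+$. Take $w_{jn}=ne_j$.
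\end{proof}

We call such a basis of $L^{(n)}$ \emph{standard}. A graded automorphism $e_j\mapsto\lambda_je_j$ of $W_+$ has $\lambda_{i+j}=\lambda_i\lambda_j$ for $i\neq j$. Computing $\lambda_5$ in two ways gives $\lambda_2=\lambda_1^2$, and then $\lambda_j=\lambda_1^j$. So two standard bases of $L^{(n)}$ differ by $w_{jn}\mapsto\lambda^jw_{jn}$. In particular, if $n\geq m$ divides $D$, then every standard basis of $L^{(D)}$ extends to a standard basis of $L^{(n)}$.

\subsection{Proof of Theorem~\ref{gap}}

It remains to fit the subalgebras $L^{(n)}$ together. We first solve a functional equation. The difference operators used are similar to the differentiators of \cite{BF}.

\begin{lemma}\label{functional}
Let $0<a,b<D$ be integers. Suppose that $\beta:(a+D\NN)\times(b+D\NN)\to\kk$ satisfies
\begin{equation}\label{eq}
(p+q-r)\beta(p,q)=(p-r)\beta(p+r,q)+(q-r)\beta(p,q+r)
\end{equation}
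for all positive multiples $r$ of $D$. Then $\beta(p,q)=\gamma\,(q-p)$ for a constant $\gamma$.
\end{lemma}
\begin{proof}
Let $X,Y,Z$ shift $p,q,r$ respectively by $D$. The three terms of \eqref{eq} are annihilated by $(Z-1)^2$, $(X-Z)^2$ and $(Y-Z)^2$ respectively. Apply two of these operators, together with one linear factor of the third. The three ways of doing so show that, for large $p$ and $q$, the function $\beta$ is annihilated by
\[ (X-1)^2(Y-1)^2,\qquad(X-1)^2(X-Y)^2,\qquad(Y-1)^2(X-Y)^2. \]
The only common zero of these is $X=Y=1$. So for large $p$ and $q$ the function $\beta$ agrees with a polynomial $\beta_0$, which satisfies \eqref{eq} identically in $p,q,r$. Setting $r=p$ and $r=q$, we see that the rational function $\beta_0/(q-p)$ is invariant under $q\mapsto q+p$ and under $p\mapsto p+q$. It is therefore constant.

Since $q-p$ satisfies \eqref{eq}, we may now assume that $\beta$ vanishes when $p$ and $q$ are both large. We show by descending induction on $q$ that $\beta(p,q)=0$ for all large $p$. By the induction hypothesis, the last term of \eqref{eq} vanishes for large $p$. Taking $r=D$ twice and $r=2D$ once gives
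\[ \frac{p+q}{p}\cdot\frac{p+q-D}{p-D}\,\beta(p,q)=\beta(p+2D,q)=\frac{p+q-2D}{p-2D}\,\beta(p,q). \]
As $q\neq0,D$, only the first of the two rational functions has a pole at $p=0$. So $\beta(p,q)=0$ for large $p$. Symmetrically, for each $p$ we have $\beta(p,q)=0$ for large $q$. Taking $r$ large in \eqref{eq} now gives $\beta=0$.
\end{proof}

\begin{proposition}\label{tail}
There is a graded isomorphism $L_{\geq m}\cong(W_+)_{\geq m}$.
\end{proposition}
\begin{proof}
Define a commutative graded product $\circ$ on $L_{\geq m}$ as follows. For $y\in L_a$ and $z\in L_b$ with $a\neq b$, put $y\circ z=[y,z]/(b-a)$. On $L_a\times L_a$ put $w_a\circ w_a=w_{2a}$, using a standard basis of $L^{(a)}$; this does not depend on the basis. In all cases $[y,z]=(b-a)\,y\circ z$.

Let $a,b,c\geq m$, and let $\Sigma$ be the set of the seven non-empty partial sums of $a,b,c$. Choose a common multiple $D>a+b+c$ of the elements of $\Sigma$. Fix a standard basis of $L^{(D)}$ and extend it to $L^{(n)}$ for each $n\in\Sigma$. Use the extension to $L^{(n)}$ to define $w_p$ for $p\in n+D\NN$.

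For $p\in a+D\NN$ and $q\in b+D\NN$ write $[w_p,w_q]=\beta(p,q)w_{p+q}$. Applying the derivation $\ad w_r$, for $r$ a multiple of $D$, gives \eqref{eq}. So $\beta=\gamma(a,b)(q-p)$, and $\gamma(a,b)\neq0$ because $w_a$ has finite-dimensional centraliser. Moreover
\[ w_a\circ w_b=\gamma(a,b)w_{a+b}. \]
This is clear if $a\neq b$. If $a=b$, it holds because two standard bases of $L^{(2a)}$ which agree on $L^{(D)}$ differ by a constant factor on the degrees $2a+D\NN$. The same statements hold for the other pairs of partial sums that occur below.

For $p,q,r$ congruent to $a,b,c$ modulo $D$, the Jacobi identity reads
\[ \Gamma_1(q-p)(r-p-q)+\Gamma_2(r-q)(p-q-r)+\Gamma_3(p-r)(q-r-p)=0, \]
where $\Gamma_1=\gamma(a,b)\gamma(a+b,c)$, and $\Gamma_2,\Gamma_3$ are obtained by cyclic permutation. The three quadratic polynomials have sum zero and span a space of dimension two. Hence $\Gamma_1=\Gamma_2$, that is,
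\[ (w_a\circ w_b)\circ w_c=(w_b\circ w_c)\circ w_a. \]

Thus $(L_{\geq m},\circ)$ is a commutative, associative graded domain with one-dimensional components. Its graded quotient ring is $\kk[t^{\pm1}]$, with $t$ of degree one. The basis $(t^a)_{a\geq m}$ satisfies $[t^a,t^b]=(b-a)t^{a+b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Identify $L_{\geq m}$ with $(W_+)_{\geq m}$. Let $y\in L_a$, and write $[y,e_p]=\delta(p)e_{p+a}$ for $p\geq m$. Since $\ad y$ is a derivation,
\[ (q-p)\delta(p+q)=(q-p-a)\delta(p)+(q+a-p)\delta(q). \]
Taking second differences in both $p$ and $q$ gives $(q-p)(\Delta^4\delta)(p+q)=0$. So $\delta$ agrees for large arguments with a polynomial $\delta_0$. Putting $q=p+a$ gives $\delta_0(a+2p)=2\delta_0(a+p)$, whence $\delta_0(p)=\gamma\,(p-a)$ for some $\gamma\in\kk$. Taking $q$ large in the displayed equation shows that $\delta(p)=\gamma\,(p-a)$ for all $p\geq m$.

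So $y$ acts on $L_{\geq m}$ as $\gamma e_a$ does. Both $L$ and $W_+$ act faithfully on $L_{\geq m}$, since they have finite centralisers. Hence $y\mapsto\gamma e_a$ is an injective homomorphism of graded Lie algebras $L\to W_+$.
\end{proof}

\begin{example}\label{sharp}
Let $L$ have a basis of elements $e_\lambda$, where $\lambda=i+j\sqrt2\neq0$ with $i,j\in\NN$. Give $e_\lambda$ degree $i+j$, and put $[e_\lambda,e_\mu]=(\mu-\lambda)e_{\lambda+\mu}$. Then $\dim L_n=n+1$. Order the basis by the real numbers $\lambda$. Two non-zero commuting elements have the same leading index, so every non-zero element has one-dimensional centraliser. Thus Theorem~\ref{gap} fails for quadratic growth.
\end{example}

\section{Noetherianity}\label{noetherian}

\subsection{Enveloping algebras}\label{enveloping}

Here $\kk$ is any field of characteristic zero. We first reduce to a positive grading, by a convexity argument of the kind used in \cite{AM}.

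\begin{lemma}\label{ray}
Let $L$ be an infinite-dimensional $\ZZ^r$-graded Lie algebra with finite-dimensional components, all of whose graded subalgebras are finitely generated. Then $\bigoplus_{j\geq1}L_{j\alpha}$ is infinite-dimensional for some $\alpha\neq0$.
\end{lemma}
\begin{proof}
It is enough to show that the non-zero degrees of $L$ lie on finitely many rays in $\mathbb R^r$. Otherwise there are distinct rays $\rho_i$, each containing a degree of $L$, which converge to a ray $\omega$ different from all of them. After passing to a subsequence, some linear form vanishes on $\omega$ and is positive on every $\rho_i$.

The subalgebra generated by the components lying on the $\rho_i$ is finitely generated. So all the $\rho_i$ lie in the convex cone spanned by finitely many of them. This cone is closed, and hence contains $\omega$. But the linear form is positive at its non-zero points, a contradiction.
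\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $L$ is finite-dimensional then $\Ua(L)$ is Noetherian. Suppose that $L$ is infinite-dimensional and $\Ua(L)$ is Noetherian.

Consider the pairs $(\kk',L')$ in which $\kk'\subseteq\bar\kk$ is a finite extension of $\kk$, and $L'$ is an infinite-dimensional positively graded $\kk'$-Lie algebra of subquadratic growth with $\Ua(L')$ Noetherian. Such pairs exist by Lemmas~\ref{krull} and~\ref{ray}. Choose one for which $\Kdim\Ua(L')$ is least.

We claim that $L'\otimes_{\kk'}\bar\kk$ has finite centralisers. Otherwise there are a finite extension $\kk''/\kk'$ and a non-zero homogeneous $x\in L'\otimes_{\kk'}\kk''$ whose centraliser $C$ is infinite-dimensional. Then $(\kk'',C/\kk''x)$ is another such pair, and Lemma~\ref{krull} gives
\[ \Kdim\Ua(C/\kk''x)<\Kdim\Ua(C)\leq\Kdim\Ua(L'), \]
contrary to our choice.

By Proposition~\ref{veronese}, some Veronese subalgebra of $L'\otimes_{\kk'}\bar\kk$ has a standard basis $w_n,w_{2n},\dots$. The elements $w_n$ and $w_{2n}$ are defined over a finite extension $\kk''$ of $\kk'$, and over $\kk''$ they generate a copy of $W_+$. By Lemma~\ref{krull} its enveloping algebra is Noetherian. This contradicts Theorem~\ref{SWthm}.
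\end{proof}

\subsection{Lie algebras with the maximal condition}

We return to an algebraically closed field $\kk$.

\begin{proof}[Proof of Theorem~\ref{max}]
For every graded subalgebra $H$, the section $H/[H,H]$ is finite-dimensional, so $H$ is finitely generated. Hence graded subalgebras satisfy the ascending chain condition.

(a) Write $N(H)$ for the normaliser of $H$. Choose a graded subalgebra $H$ maximal subject to $N(H)/H$ being infinite-dimensional. If a non-zero homogeneous element $x+H$ of $N(H)/H$ had infinite-dimensional centraliser, then $H+\kk x$ would contradict maximality. So $N(H)/H$ has finite centralisers, and Proposition~\ref{veronese} applies to it.

(b) By Theorem~\ref{gap}, it is enough to show that $L$ has finite centralisers. Suppose that a non-zero homogeneous $x$ has infinite-dimensional centraliser $C$. Let $T$ be the $\kk[x]$-power torsion of $L$, that is, the graded subalgebra of elements annihilated by a power of $x$.

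We first show that $T_{\geq n}\subseteq C$ for some $n$. Let $J=C\cap xT$, an ideal of $C$. If $x^is$ and $x^jt$ lie in $C$, then
\[ x^{i+j}[s,t]=\binom{i+j}{i}[x^is,x^jt], \]
so the lower central series of $J$ satisfies $J^j\subseteq x^jT$. Suppose that $J$ is infinite-dimensional and generated in degrees at most $c$. Then $J_{\geq cj}\subseteq J^j$, and $J$ is non-zero in at least one of any $c$ consecutive positive degrees. So there are $j$ linearly independent homogeneous elements $x^jt_1,\dots,x^jt_j\in C$ of degree less than $2cj$. The elements $x^lt_i$, for $0\leq l\leq j$, are linearly independent, and so $\dim L_{\leq2cj}\geq j^2$ for every $j$. This is impossible, so $J$ is finite-dimensional. If $t\in T$ is homogeneous and $xt\neq0$, then the last non-zero term of $xt,x^2t,\dots$ lies in $J$. The degree of $t$ is therefore bounded, as required.

Next let $G$ be a finite homogeneous generating set of $L$. The Lie algebra $C$ is finitely generated and acts $\kk[x^{\pm1}]$-linearly on $L[x^{-1}]$. Apply Lemma~\ref{plateau} to the submodules generated by $\Ua(C)G\cap L_{\leq n}$. We obtain a $C$-stable graded $\kk[x^{\pm1}]$-submodule $P$ of finite rank which contains the image of $G$. Let $\bar C$ be the image of $C$ in $E=\End_{\kk[x^{\pm1}]}(P)$.

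We claim that $\bar C$ is finite-dimensional. Otherwise, by (a), it has a graded section isomorphic to $W_+$. Let $y\in\bar C$ be a homogeneous element representing $e_1$. The operators $y_1=\ad y\otimes1$ and $y_2=1\otimes\ad y$ on $E\otimes_{\kk[x^{\pm1}]}E$ commute and have the same degree. The graded endomorphism ring of this module has components of bounded dimension. So for large $s$ the monomials $y_1^iy_2^{s-i}$ are linearly dependent over $\kk$. Thus a non-zero homogeneous polynomial annihilates the bracket of $E$ with respect to $y$, and hence that of $W_+$ with respect to $e_1$. This contradicts Proposition~\ref{norelation}.

For large $n$, therefore, $C_{\geq n}$ acts as zero on $P$, and
\[ [G,C_{\geq n}]\subseteq T_{\geq n}\subseteq C_{\geq n}. \]
So $C_{\geq n}$ is a non-zero graded ideal of $L$, and contains some $L_{\geq n'}$. The centraliser of $L_{\geq n'}$ is a graded ideal containing $x$, so it too has finite codimension. Then $L$ has an abelian graded ideal of finite codimension, contrary to hypothesis.
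\end{proof}

\end{document}
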